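# Minimal tensor rank codes are multiplication tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrne, Neri, Ravagnani and Sheekey proved that a certain triple of Cauchy codes yields a rank-metric code of minimal tensor rank. We prove their theorem by computing the codewords. In suitable coordinates they are the multiples of a single vector over an extension field, so their rank is evident. We then show that the existence of such codes follows from one partial fraction identity, without Cauchy codes or interpolation. This second argument also covers matrix sizes that their paper left open.

## 1. The theorem and its known proofs

Let $F=\mathbb F_q$. An $[n\times m,k,d]$ *code* is a $k$-dimensional subspace $\mathcal C\subseteq F^{n\times m}$ whose nonzero members have minimum rank $d$. Its *tensor rank* $\operatorname{trk}\mathcal C$ is the least number of rank-one matrices whose span contains $\mathcal C$. Kruskal [8] proved that $\operatorname{trk}\mathcal C\ge k+d-1$. A code attaining equality has *minimal tensor rank* (MTR).

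Let $S_j$ be the $(j+1)$-dimensional space of forms of degree $j$ in $F[x,y]$, with $S_{-1}=0$. For a form $p$, write $p(a)=p(a,1)$ and $p(\infty)=p(1,0)$. Given distinct points $\alpha_1,\dots,\alpha_R\in F\cup\{\infty\}$, put
$$\operatorname{ev}(p)=(p(\alpha_1),\dots,p(\alpha_R))^\top .$$
A nonzero form of degree $j$ has at most $j$ zeros. Hence $\operatorname{ev}$ is injective on $S_j$ for $j<R$.

The main theorem of Byrne, Neri, Ravagnani and Sheekey [4] constructs MTR codes from MDS codes.

**Theorem 1** ([4, Theorem 5.7]). *Let $0<d<k$ and $R=k+d-1$, and let $f\in S_k$ be irreducible. Let*

- *$C=\operatorname{ev}(S_{k-1})$,*
- *$V\in F^{k\times R}$ be any matrix with kernel $\operatorname{ev}(fS_{d-2})$,*
- *$W\in F^{d\times R}$ be any matrix with row space $\operatorname{ev}(S_{d-1})$.*

*Then*
$$\mathcal C=\{V\operatorname{diag}(c)W^\top : c\in C\}$$
*has dimension $k$, minimum rank $d$ and tensor rank $R$.*

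In the notation of [4], the three spaces are the Cauchy codes $C_k(\alpha,\mathbf 1)$, $C_{R-k}(\alpha,\operatorname{ev}_\alpha f)$ and $C_d(\alpha,\mathbf 1)$. The conclusion is phrased there as "$(C,V,W)$ is an extremal triple".

### Previous work

The proof in [4] has four steps.

1. A lemma on bilinear forms expresses the rank of $V\operatorname{diag}(c)W^\top$ through the intersection of $\ker V$ with the row space of $W\operatorname{diag}(c)$ (Lemma 5.2).
2. This becomes a criterion for extremal triples (Proposition 5.4).
3. The MDS property of two Cauchy codes shows that this row space has dimension $d$.
4. A divisibility argument shows that the intersection is zero.

Bonini, Byrne and Cotardo [2] build on this framework. They extend the Cauchy construction to a larger class of codes and give constructions from algebraic geometry codes.

There is a second route to the *existence* of MTR codes with these parameters [4, Corollary 5.22]. It uses one-dimensional Delsarte–Gabidulin codes and quotes the classical tensor rank of polynomial multiplication, which comes from evaluation and interpolation [3, Chapter 14], [6]. That argument does not treat the triple in Theorem 1, and [4, Remark 5.21] describes the two constructions as "quite different".

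For $d<k$, $q\ge k+d-2$ and $n,m\ge d$, the results of [4] give MTR $[n\times m,k,d]$ codes when
$$\max(n,m)\ge k\qquad\text{or}\qquad n+m\ge k+2d-1 .$$
The other sizes allowed by the rank-metric Singleton bound are listed as open in [4, Remark 5.10]. Byrne and Cotardo [5] found further families, including duals of certain one-dimensional Delsarte–Gabidulin codes.

### What is new

Section 2 replaces steps 1–4 by one observation: **$V$ is evaluation at a root of $f$.** This gives a formula for the codewords. The proof keeps the two basic inputs of the original, the injectivity of $\operatorname{ev}$ and the irreducibility of $f$. It needs no rank formula, intersection criterion or MDS property. The formula also shows that the Cauchy construction *is* a one-dimensional Delsarte–Gabidulin code, so the two routes in [4] become one.

Section 3 removes interpolation from the existence proof by choosing a basis in which the rank-one matrices are single rows and columns. It proves the following stronger statement.

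**Theorem 2.** *Let $k,d\ge1$ and $q\ge k+d-2$. An MTR $[n\times m,k,d]$ code exists whenever $n,m\ge d$ and $n+m\ge k+d$.*

This range contains both ranges above. It also contains, for example, $[4\times4,5,3]$, which lies in neither.

The proofs use no result from the references.

## 2. Proof of Theorem 1

For completeness we include the standard dimension count behind Kruskal's bound.

**Lemma.** *An $[n\times m,k,d]$ code has tensor rank at least $k+d-1$.*

*Proof.* Suppose the code lies in the span of $r$ linearly independent rank-one matrices. By dimension, the span of any $r-k+1$ of them contains a nonzero codeword. Hence $d\le r-k+1$. ∎

*Proof of Theorem 1.* Since $k\ge2$, the polynomial $f(x,1)$ is irreducible of degree $k$. Let $\theta$ be a root, and let $E=F(\theta)$. A form vanishes at $\theta$ exactly when it is a multiple of $f$.

The two linear maps
$$S_{R-1}\to F^k,\quad p\mapsto V\operatorname{ev}(p),\qquad\qquad S_{R-1}\to E,\quad p\mapsto p(\theta)$$
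therefore have the same kernel $fS_{d-2}$. This kernel has codimension $k$, so both maps are onto. We may thus identify $F^k$ with $E$, as $F$-vector spaces, so that
$$V\operatorname{ev}(p)=p(\theta)\qquad\text{for all }p\in S_{R-1}.$$

The columns of $W^\top$ are $\operatorname{ev}(h_1),\dots,\operatorname{ev}(h_d)$ for a basis $h_1,\dots,h_d$ of $S_{d-1}$. For $g\in S_{k-1}$ we have $\operatorname{diag}(\operatorname{ev}g)\operatorname{ev}(h_j)=\operatorname{ev}(gh_j)$ and $gh_j\in S_{R-1}$. So, column by column,
$$V\operatorname{diag}(\operatorname{ev}g)\,W^\top=g(\theta)\cdot\bigl(h_1(\theta),\dots,h_d(\theta)\bigr).\tag{1}$$

No nonzero form of degree less than $k$ vanishes at $\theta$. Thus the $h_j(\theta)$ are linearly independent over $F$, and $g(\theta)\ne0$ for $g\ne0$. Hence the matrix (1) has rank $d$ for every $g\ne0$, and $\mathcal C$ has dimension $k$ and minimum rank $d$.

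Finally, $V\operatorname{diag}(c)W^\top=\sum_{r=1}^R c_rv_rw_r^\top$, where $v_r$ and $w_r$ are the columns of $V$ and $W$. So $\operatorname{trk}\mathcal C\le R$, and the Lemma gives equality. ∎

**Remark 1 (terminology).** The term "extremal triple" in [4] also records that $C$ has Hamming distance $d$ and is a shortest linear code of dimension $k$ and distance $d$. Both facts are immediate. A nonzero $c\in C$ has weight at least the rank of $V\operatorname{diag}(c)W^\top$, which is $d$. The rest is the Singleton bound, which is the Lemma for diagonal matrices.

**Remark 2 (the code).** Up to a change of bases, (1) says that
$$\mathcal C=E\cdot(1,\theta,\dots,\theta^{d-1}).$$
This is a one-dimensional Delsarte–Gabidulin code. In particular, the equivalence class of $\mathcal C$ does not depend on the points $\alpha_i$.

**Remark 3 (reducible $f$).** Let $d\ge2$, and let $f\in S_k$ be any nonzero form. Then the conclusion of Theorem 1 holds if and only if $f$ has no nonconstant factor of degree less than $d$.

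Suppose there is no such factor. Then $f(x,1)$ has degree $k$, and (1) holds by the same proof in the ring $E=F[x]/(f(x,1))$, with $\theta$ the class of $x$. Every nonzero $h\in S_{d-1}$ is coprime to $f$, so $h(\theta)$ is a unit. Hence $g(\theta)h(\theta)\ne0$ for $g\ne0$, and (1) again has rank $d$.

Conversely, let $f=f_1f_2$ with $1\le e=\deg f_1<d$. Put $g=f_2y^{e-1}$ and $h=f_1y^{d-1-e}$. Then $V\operatorname{ev}(gh)=V\operatorname{ev}(fy^{d-2})=0$, so the nonzero word $\operatorname{ev}(g)$ gives a matrix of rank less than $d$.

An extension of Theorem 1 to a larger class already appears in [2], and I claim no priority for this remark.

## 3. Existence from partial fractions

This section uses only the Lemma.

*Proof of Theorem 2.* It suffices to find a $k$-dimensional code with minimum rank at least $d$ and tensor rank at most $k+d-1$. The Lemma then forces equality in both. Appending zero rows or columns preserves these properties.

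**Case $d\le k$.** We may assume that $n+m=k+d$ with $n,m\ge d$. Then $n,m\le k$.

Let $E=F(\theta)$ have degree $k$. Choose $k+d-2$ distinct elements $a_1,\dots,a_{n-1},b_1,\dots,b_{m-1}$ of $F$, and put
$$x_0=y_0=1,\qquad x_i=\frac1{\theta-a_i},\qquad y_j=\frac1{\theta-b_j}.$$
The code consists of the matrices
$$M_\ell=\bigl(\ell(x_iy_j)\bigr)_{0\le i<n,\ 0\le j<m},$$
where $\ell$ runs over the $F$-linear maps $E\to F$.

*Tensor rank.* For $i,j\ge1$ we have $x_iy_j=(x_i-y_j)/(a_i-b_j)$. Writing $s=\ell(1)$, $u_i=\ell(x_i)$ and $w_j=\ell(y_j)$, we obtain the block form
$$M_\ell=\begin{pmatrix} s & (w_j)_j\\[4pt] (u_i)_i & \Bigl(\dfrac{u_i-w_j}{a_i-b_j}\Bigr)_{i,j}\end{pmatrix}.\tag{2}$$
This is linear in the $n+m-1$ quantities $s,u_i,w_j$. Each of them occurs in only one row or only one column, so its coefficient matrix has rank one. The tensor rank is therefore at most $n+m-1=k+d-1$.

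*Minimum rank.* A nontrivial $F$-linear combination of $1$ and the functions $1/(t-a_i)$ is a nonzero rational function whose numerator has degree at most $n-1<k$. It cannot vanish at $\theta$. So the $x_i$ are linearly independent, and likewise the $y_j$. Extend both lists to bases of $E$.

For $\ell\ne0$, the bilinear form $(x,y)\mapsto\ell(xy)$ is nondegenerate, because $xE=E$ for $x\ne0$. Thus $M_\ell$ is obtained from an invertible $k\times k$ matrix by deleting $k-n$ rows and $k-m$ columns. Its rank is at least $n+m-k=d$. In particular $\ell\mapsto M_\ell$ is injective, so the code has dimension $k$.

**Case $k<d$.** Exchange $k$ and $d$ in the first case to get an MTR $[d\times k,d,k]$ code. Write a basis of it as
$$M_i=\sum_{r=1}^{k+d-1}c_{ir}\,v_rz_r^\top\qquad(1\le i\le d),$$
with $v_r\in F^d$ and $z_r\in F^k$. For $u\in F^k$, form the $d\times d$ matrix
$$N_u=(M_1u\mid\cdots\mid M_du)=\sum_{r=1}^{k+d-1}(z_r^\top u)\,v_r\,(c_{1r},\dots,c_{dr}).$$
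The code $\{N_u: u\in F^k\}$ thus has tensor rank at most $k+d-1$.

If $u\in F^k$ and $\lambda\in F^d$ are nonzero, then $N_u\lambda=(\sum_i\lambda_iM_i)u\ne0$, since $\sum_i\lambda_iM_i$ has full column rank $k$. So $N_u$ is invertible for every $u\ne0$, and the code has dimension $k$ and minimum rank $d$. ∎

**Credit.** The lower right block of (2) is a Loewner matrix [9]. The correspondence between Loewner and Hankel matrices [7] links (2) to the classical algorithm for polynomial multiplication, which would also give the tensor rank bound used here. Bases of the form $1/(\theta-a_i)$ are familiar from the construction of normal bases with sparse multiplication tables [1]. The contribution here is their use to read off the MTR property directly. I have not seen the parameter range of Theorem 2 stated before.
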